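\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,esint}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp exponential gradient estimates for the $p$-Poisson equation]{The sharp Moser--Trudinger inequality\\ for the gradient in the $p$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

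\begin{document}

\begin{abstract}
We find the best constant in the interior exponential integrability of the gradient of solutions to $-\Delta_pu=f\in L^n$, for every $n\ge2$ and $1<p<\infty$, and we settle the endpoint case. The constant is that of the linearized operator. At the endpoint the nonlinearity produces an additional power of the gradient, which we compute: in the plane the optimal integrand is $(1+|Du|)^{4-2p}\exp(8\pi|Du|^{2p-2}/\sqrt{p-1})$. In every dimension the purely exponential endpoint inequality holds if and only if $p\le2$. We also obtain two-term asymptotics for the optimal modulus of continuity of solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine the optimal interior integrability, constants included, of the gradient of solutions to the $p$-Poisson equation with datum in $L^n$. We consider the weak solution $u\in W^{1,p}_0(\Omega)$ to
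\begin{equation}\label{equation}
-\Delta_pu:=-\dv\bigl(|Du|^{p-2}Du\bigr)=f\qquad\text{in }\Omega\subset\R^n,\quad n\ge2,
\end{equation}
where $\Omega$ is open and bounded, $1<p<\infty$, and $f\in L^n(\Omega)$ is extended by zero outside $\Omega$. We write
\[
V:=|Du|^{p-2}Du
\]
for the \emph{flux}, we set $n':=n/(n-1)$, and we denote by $\omega_n$ the volume of the unit ball.

The space $L^n$ just fails to give a bounded gradient. What remains is a uniform local bound for the integral of $\exp(\beta|V|^{n'})$ when $\|f\|_{L^n}\le1$ and $\beta>0$ is small. For $p>2-1/n$ this follows from the exponential integrability of Riesz potentials \cite{Trudinger,Adams} and the pointwise gradient estimates of Duzaar and Mingione \cite{DM} and of Kuusi and Mingione \cite{KM}. Gradient bounds in rearrangement invariant spaces are also proved in \cite{CM} and, for all $p>1$, in \cite{BCDKS}. The constants in these results come from regularity theory and do not identify the admissible values of $\beta$.

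Since the work of Moser \cite{Moser}, best constants in estimates of this kind have mainly been obtained in two ways. Bounds for the solution itself can be reduced to radial problems by symmetrization, see \cite{Talenti,AC}. For linear operators one has a representation formula, and the method of Adams \cite{Adams}, in the general form given to it by Fontana and Morpurgo \cite{FM}, applies. Neither tool is available here. There is no kernel when $p\ne2$, and radial solutions with data in $L^n$ have bounded flux. To the best of our knowledge, the optimal $\beta$ was not known for any $p\neq2$.

\subsection{The critical constant and the critical exponent}

For a function $F=F(z)$ on $[-1,1]$, let $\av F$ be the average of $F(x_1)$ over the unit sphere $\mathbb S^{n-1}$. The critical constant is
\begin{equation}\label{beta}
\beta_{n,p}:=\frac{n(n\omega_n)^{\frac1{n-1}}}{\sqrt{p-1}\,\av{|z|^{n'}}}.
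\end{equation}
To describe the endpoint, we introduce the odd functions
\begin{equation}\label{gw}
g(z):=\frac{|z|^{\frac1{n-1}}\operatorname{sign}z}{\av{|z|^{n'}}},\qquad
w(z):=(1-z^2)^{-\frac{n-1}2}\int_0^z\bigl(1-yg(y)\bigr)(1-y^2)^{\frac{n-3}2}\,dy,
\end{equation}
and the numbers
\begin{equation}\label{sigma}
I_n:=\Bigl\langle(1-z^2)\,w\,\bigl[g-(n-1-nz^2)w\bigr]\Bigr\rangle,\qquad
\sigma_{n,p}:=n(n')^2I_n\,(p-2).
\end{equation}
We prove in Lemma~\ref{lem.sign} that $I_n>0$, so $\sigma_{n,p}$ has the sign of $p-2$. For $n=2$ we have $g=2z$, $w=z$ and $I_2=1/4$, whence
\[
\beta_{2,p}=\frac{8\pi}{\sqrt{p-1}},\qquad \sigma_{2,p}=2(p-2).
\]

\subsection{Exponential integrability}

Our main result is the following.

\begin{theorem}[Sharp exponential integrability of the gradient]\label{main.thm}
Let $n\ge2$, $1<p<\infty$, and let $\Omega_0\Subset\Omega$ be open and nonempty. For $\beta>0$ and $\sigma\in\R$, the quantity
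\begin{equation}\label{main.sup}
\sup_{\|f\|_{L^n(\Omega)}\le1}\ \int_{\Omega_0}\frac{\exp\bigl(\beta|Du|^{(p-1)n'}\bigr)}{(1+|Du|)^{\sigma}}\,dx,
\end{equation}
where $u\in W^{1,p}_0(\Omega)$ solves \eqref{equation}, is finite if and only if
\[
\beta<\beta_{n,p},\qquad\text{or}\qquad\beta=\beta_{n,p}\ \text{ and }\ \sigma\ge\sigma_{n,p}.
\]
In particular, for $\sigma=0$ the value $\beta=\beta_{n,p}$ is admissible if and only if $p\le2$.
\end{theorem}

For $p=2$, the inequality for a single directional derivative of a Newtonian potential, with the constant $\beta_{n,2}$, is a case of \cite[Theorem~1]{FM}. There, as in \cite{Moser,Adams}, the critical constant is admissible and no power appears. Theorem~\ref{main.thm} shows that this endpoint behavior is special to $p=2$. The endpoint inequality fails for degenerate equations, and it can be improved by a power for singular ones. Power corrections are known for the Moser--Trudinger inequality on the whole plane \cite{IMN}, where they reflect the unboundedness of the domain. The correction found here is local and is caused by the nonlinearity of the operator.

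We make no claim about concentration at $\partial\Omega$. For compactly supported functions, which are the setting of \cite{Moser,Adams}, no restriction on the domain of integration is needed.

\begin{corollary}[Adams inequality for the $p$-Laplacian]\label{cor.adams}
If $u\in W^{1,p}(\R^n)$ vanishes outside a ball $B_r$ and $\|\Delta_pu\|_{L^n(\R^n)}\le1$, then
\[
\fint_{B_r}\frac{\exp\bigl(\beta_{n,p}|Du|^{(p-1)n'}\bigr)}{(1+|Du|)^{\sigma_{n,p}}}\,dx\le c(n,p).
\]
The inequality fails if $\beta_{n,p}$ is increased or $\sigma_{n,p}$ is decreased.
\end{corollary}

\subsection{The modulus of continuity}

The same two numbers govern the failure of Lipschitz continuity.

\begin{theorem}[Optimal modulus of continuity]\label{main.thm.2}
In the setting of Theorem~\ref{main.thm}, let
\[
\varpi(r):=\sup\Bigl\{\frac{|u(x)-u(y)|}{r}:\ x\in\Omega_0,\ |x-y|=r,\ \|f\|_{L^n(\Omega)}\le1\Bigr\}.
\]
Then, as $r\searrow0$,
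\[
\beta_{n,p}\,\varpi(r)^{(p-1)n'}=n\log\frac1r+\frac{\sigma_{n,p}}{(p-1)n'}\log\log\frac1r+O(1).
\]
\end{theorem}

\subsection{Outline of the proofs}

Throughout the paper we set
\begin{equation}\label{kb}
\kappa:=p-1,\qquad q:=\frac p{p-1},\qquad k:=\frac n{\beta_{n,p}},\qquad b:=\frac{p-2}{p-1}\,kI_n,
\qquad\text{so that}\qquad \frac{nn'b}{k}=\frac{\sigma_{n,p}}{\kappa n'}.
\end{equation}
We follow the size $\lambda(t)$ of an average of the flux at scale $e^{-t}$. When $\lambda$ is large compared with the oscillation of the flux, the equation is close to a linear one. This principle underlies the potential estimates of \cite{KM} and the flux estimates of \cite{AKM,BCDKS}. The only result we import from the nonlinear regularity theory is the excess decay estimate of Breit, Cianchi, Diening, Kuusi and Schwarzacher \cite{BCDKS}. Here the linearization has to be carried to second order. We do this by means of a differential equation for a corrected average. For linear equations with variable coefficients, a reduction to ordinary differential equations in the logarithm of the radius was used by Maz'ya and McOwen \cite{MM}.

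Heuristically, if $a(t)\,dt$ is the part of $\int|f|^n\,dx$ located at scale $e^{-t}$, then
\[
\lambda'\le\frac{a}{n}+\frac k{n'}+O\Bigl(\frac1\lambda\Bigr)
\]
by Young's inequality. Near-extremal solutions have $\lambda\approx kt$, so the error is not integrable and its coefficient matters. We show that, at every scale, either the deficit in Young's inequality absorbs the error, or the flux is close to one explicit profile and the error equals $kb/\lambda$ up to integrable terms. This gives the growth estimate of Proposition~\ref{prop.growth}. Its remainder term allows us to conclude by a variant of the Adams--Garsia argument \cite{Adams}. The explicit profile also provides the examples that prove optimality.

\section{The model solution}\label{sec.model}

\subsection{The linearized operator and its extremal profile}

For $\xi\in\mathbb S^{n-1}$, the differential of $y\mapsto|y|^{p-2}y$ at $\xi$ is $L_\xi:=I+(p-2)\xi\otimes\xi$. We define
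\[
K_\xi(x):=\frac{\xi\cdot L_\xi^{-1/2}x}{n\omega_n|L_\xi^{-1/2}x|^n},\qquad \varphi_\xi:=|K_\xi|^{\frac1{n-1}}\operatorname{sign}K_\xi .
\]
These functions are homogeneous of degree $1-n$ and $-1$, respectively. The kernel $K_\xi$ is a derivative of the fundamental solution of $-\dv(L_\xi D\,\cdot\,)$, and
\begin{equation}\label{representation}
-\int_{\R^n}K_\xi\dv(L_\xi Dv)\,dx=L_\xi\xi\cdot Dv(0)\qquad\text{for every }v\in C_c^\infty(\R^n).
\end{equation}
When $\xi=e_1$ we use the coordinates
\[
X=(X_1,X'):=\Bigl(\frac{x_1}{\sqrt\kappa},x'\Bigr),\qquad R:=|X|,\qquad z:=\frac{X_1}R,\qquad \tau:=\log\frac1R .
\]
In this section $\nabla=(\partial_1,\nabla')$ and $\Delta$ act in the variable $X$, while $D$ acts in $x$. We have $dx=\sqrt\kappa R^n\,d\tau\,d\mathcal H^{n-1}$, and \eqref{beta} gives
\begin{equation}\label{k.identities}
K_{e_1}=\frac{z}{n\omega_nR^{n-1}},\qquad \varphi_{e_1}=\frac k{\sqrt\kappa}\,\frac{g(z)}R,\qquad
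\int_{\mathbb S^{n-1}}|K_\xi|^{n'}\,d\mathcal H^{n-1}=\int_{\{0<\tau<1\}}|K_{e_1}|^{n'}dx=k.
\end{equation}

Since $\av{zg}=1=n\av{z^2}$, the H\"older continuous function $nz-g$ is orthogonal on the sphere to all linear functions. Hence there is a unique $h\in C^2(\mathbb S^{n-1})$, orthogonal to the linear functions, with
\[
(\Delta_{\mathbb S^{n-1}}+n-1)h=nz-g .
\]
By uniqueness $h=h(z)$ is an odd function of $z$. Its derivative $h'$ is bounded because $h$ is of class $C^2$ at the poles. For every smooth $U=U(\tau)$, the polar form of the Laplacian gives
\begin{equation}\label{polar}
R\,\Delta\bigl(X_1U+RhU'\bigr)=-gU'+(z-nh)U''+hU'''.
\end{equation}
In particular $v_*:=X_1\tau+Rh(z)$ solves $-\Delta v_*=g/R$. We set
\[
W_{e_1}:=\Bigl(k\,\partial_1v_*,\frac k{\sqrt\kappa}\nabla'v_*\Bigr)=L_{e_1}D\Bigl(\frac k{\sqrt\kappa}v_*\Bigr),
\]
and we define $W_\xi$ for general $\xi$ by rotation. Then $W_\xi$ is bounded on the unit sphere, and
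\begin{equation}\label{W.properties}
-\dv W_\xi=\varphi_\xi\ \text{ in }\R^n,\qquad L_\xi^{-1}W_\xi\text{ is a gradient},\qquad W_\xi(e^{-t}x)=W_\xi(x)+kt\,\xi .
\end{equation}

\subsection{The sign of the correction}

The first nonlinear correction will be given by the bounded function
\begin{equation}\label{def.G}
G(z):=z-nh+g\,(\partial_1v_*-\tau)-R\,\partial_1|\nabla'v_*|^2 .
\end{equation}

\begin{lemma}\label{lem.sign}
We have $\av{zG}=-I_n$ and $I_n>0$.
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\partial_1v_*=\tau+\zeta(z),\qquad\nabla'v_*=-\tilde w(z)\frac{X'}R,\qquad\text{with}\quad\zeta=-z^2+zh+(1-z^2)h',\quad\tilde w=z-h+zh'.
\]
The identities $\nabla'\partial_1v_*=\partial_1\nabla'v_*$ and $R\Delta v_*=-g$ read
\[
z\zeta'=(1-z^2)\tilde w'-z\tilde w-1,\qquad
-z+(1-z^2)\zeta'-(n-1)\tilde w+(1-z^2)(\tilde w+z\tilde w')=-g .
\]
Solving for the derivatives, we find
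\begin{equation}\label{ode}
(1-z^2)\tilde w'-(n-1)z\tilde w=1-zg,\qquad \zeta'=(n-2)\tilde w-g .
\end{equation}
As $\tilde w(0)=0$, the first equation shows that $\tilde w$ is the function $w$ in \eqref{gw}.

We now use the integration by parts formula $\av{(1-z^2)F'}=(n-1)\av{zF}$ three times. With $F=h$ and $\av{zh}=0$ it gives $\av\zeta=-1/n$. With $F=w\zeta$ and \eqref{ode} it gives $\av{(1-zg)\zeta}=-\av{(1-z^2)w\zeta'}$, that is,
\[
\av{zg\zeta}=-\frac1n+\bigl\langle(1-z^2)w\,[(n-2)w-g]\bigr\rangle .
\]
Finally $|\nabla'v_*|^2=(1-z^2)w^2$ and $R\partial_1z=1-z^2$, so the choice $F=z(1-z^2)w^2$ yields
\[
\bigl\langle zR\,\partial_1|\nabla'v_*|^2\bigr\rangle=\bigl\langle(nz^2-1)(1-z^2)w^2\bigr\rangle .
\]
Since $\av{z(z-nh)}=1/n$, the last two displays give $\av{zG}=-I_n$.

On $(0,1)$ the function $1-zg$ is strictly decreasing and has integral zero against $(1-z^2)^{(n-3)/2}$. Hence $w>0$ there. The function $P:=(1-z^2)^{(n-1)/2}[g-(n-1)w]$ vanishes at $0$ and at $1$, and by \eqref{ode}
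\[
P'=(1-z^2)^{\frac{n-3}2}\bigl[(1-z^2)g'-(n-1)\bigr].
\]
The bracket is strictly decreasing on $(0,1)$, so $P>0$ there. Thus $g>(n-1)w>0$ on $(0,1)$. The integrand defining $I_n$ is even, so it is positive almost everywhere.
\end{proof}

\subsection{The nonlinear profile}

\begin{lemma}\label{lem.model}
Let $B$ be a ball. After a rigid change of coordinates, there exist functions $u_T\in W^{1,p}(\R^n)$, defined for all large $T\le\infty$ and compactly supported in $B$, whose fluxes $V^T$ and data $f^T:=-\Delta_pu_T$ have the following properties. If $T<\infty$, then
\begin{equation}\label{model.energy}
V^T=kTe_1\quad\text{in }\{R<e^{-T}\},\qquad\int_{\R^n}|f^T|^n\,dx=kT-nb\log T+O(1).
\end{equation}
The function $u_\infty$ is even in $x'$ near the origin and, as $\tau\to\infty$,
\begin{equation}\label{model.expansion}
V^\infty=W_{e_1}+O(\tau^{-1}),\qquad f^\infty=\frac k{\sqrt\kappa R}\Bigl[g+\frac{p-2}{\kappa\tau}\,G+O(\tau^{-2})\Bigr].
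\end{equation}
\end{lemma}

\begin{proof}
Take a nonconstant radial function, compactly supported in $B$, whose flux is smooth. One is obtained by prescribing the radial flux as a nonzero function in $C_c^\infty(0,r_0)$, with $r_0$ small. Near a point where its gradient does not vanish the function is smooth. By a cut-off on a small ball we can make it affine near that point without creating critical points. We choose coordinates so that the point is the origin and the gradient there is a positive multiple of $e_1$. Let $\tau_0$ be a large fixed number. After multiplication by a constant, we obtain a function $u_0$ with smooth flux such that $u_0=u_0(0)+(k\tau_0)^{1/\kappa}x_1$ on $\{\tau>\tau_0-1\}$.

Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=\tau_0$ for $\tau\le\tau_0$, $\vartheta=\tau$ on $[\tau_0+1,T-1]$ and $\vartheta=T$ for $\tau\ge T$. We take its first three derivatives bounded independently of $T$. We set $U:=(k\vartheta)^{1/\kappa}$ and
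\[
u_T:=u_0(0)+\sqrt\kappa\,v\quad\text{on }\{\tau>\tau_0\},\qquad v:=X_1U(\tau)+Rh(z)U'(\tau),
\]
and $u_T:=u_0$ elsewhere. Since $|U^{(j)}|\le cU/\vartheta$ for $j=1,2,3$, on $\{\tau>\tau_0\}$ we have $|Du_T|\approx U$ if $\tau_0$ is large, and therefore $|f^T|\le c/R$. Hence the complement of $\{\tau_0+1<\tau<T-1\}$ contributes $O(1)$ to the integral in \eqref{model.energy}. The first identity in \eqref{model.energy} is immediate.

On $\{\tau_0+1<\tau<T-1\}$ put $\varepsilon:=U'/U=1/(\kappa\tau)$. Then $U''=-(p-2)\varepsilon U'$ and $U^{\kappa-1}U'=k/\kappa$, and
\[
Du_T=(\partial_1v,\sqrt\kappa\,\nabla'v)=U\bigl[\bigl(1+\varepsilon\zeta,\ \sqrt\kappa\,\varepsilon\nabla'v_*\bigr)+O(\varepsilon^2)\bigr],\qquad
R\nabla^2v=U'\bigl[R\nabla^2v_*+O(\varepsilon)\bigr],
\]
where $\zeta=\partial_1v_*-\tau$. The first formula gives the expansion of the flux in \eqref{model.expansion}. Writing $\Delta_p$ in nondivergence form, we get
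\[
\Delta_pu_T=\sqrt\kappa\,U^{\kappa-1}\bigl(1+(p-2)\varepsilon\zeta\bigr)\Bigl[\Delta v+2(p-2)\varepsilon U'\,\nabla'v_*\cdot\nabla'\partial_1v_*\Bigr]+O\Bigl(\frac{\varepsilon^2}R\Bigr).
\]
By \eqref{polar} and \eqref{def.G}, this is the expansion of the datum in \eqref{model.expansion}. Since $|g|^{n-2}g=\av{|g|^n}z$, for small $\epsilon$ we have
\[
\av{|g+\epsilon G|^n}=\av{|g|^n}\bigl(1+n\epsilon\av{zG}+O(\epsilon^2)\bigr).
\]
By \eqref{k.identities} and Lemma~\ref{lem.sign}, the integral of $|f^T|^n$ over the region in question is therefore
\[
\int_{\tau_0+1}^{T-1}\Bigl(k-\frac{nb}\tau+O(\tau^{-2})\Bigr)d\tau,
\]
and \eqref{model.energy} follows.
\end{proof}

\section{Preliminaries}

\subsection{Notation}

The rescaling $u\mapsto u(rx)/r$ preserves the values of the gradient and the norm $\|f\|_{L^n}$. We may therefore assume that $\operatorname{dist}(\Omega_0,\partial\Omega)\ge4$. The letter $c$ denotes constants larger than one that depend only on $n,p,\Omega,\Omega_0$. The same is true of the constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$. No normalization of $f$ is assumed before Section~\ref{sec.proofs}. The average of $V$ over a ball $B$ is $(V)_B$.

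We fix $m:=2n(q+2)$ and an exponent $s\in(1,n)$ such that $s^*:=ns/(n-s)>m$. For a ball $B=B_\rho(x)$ we set
\[
E(B):=\Bigl(\fint_B|V-(V)_B|^{\min\{2,q\}}dy\Bigr)^{\frac1{\min\{2,q\}}},\qquad
d(B):=\rho\Bigl(\fint_B|f|^s\,dy\Bigr)^{\frac1s}.
\]
The concentration of the datum is measured by
\[
\cC(\rho):=\sup\bigl\{\|f\|_{L^n(A)}:\ |A|\le|B_\rho|\bigr\}.
\]

\subsection{Decay of the flux excess}

The following statement is the case $\delta=1/2$, $\mathbf F_0=0$ of \cite[Proposition~2.1]{BCDKS}, in the numbering of the arXiv version.

\begin{proposition}\label{prop.BCDKS}
There exist $\theta\in(0,1)$ and $c\ge1$, depending only on $n$ and $p$, with the following property. If $u\in W^{1,p}(B)$ solves $\dv V=\dv F$ in a ball $B$, with $F\in L^q(B;\R^n)$, then
\[
E(\theta B)\le\frac12E(B)+c\Bigl(\fint_B|F|^q\,dy\Bigr)^{\frac1q}.
\]
\end{proposition}

We take for $F$ the gradient of the Newtonian potential of $f\mathbf 1_B$. The Hardy--Littlewood--Sobolev inequality gives $\|F\|_{L^{s^*}}\lesssim\|f\|_{L^s(B)}$. Thus, for solutions to \eqref{equation},
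\begin{equation}\label{decay}
E(\theta B)\le\tfrac12E(B)+c\,d(B)\qquad\text{for every ball }B\subset\Omega .
\end{equation}
We sum over the balls $B_{\theta^j\rho}(x)\subset\Omega$ and telescope the averages. At every Lebesgue point $x$ of $V$ this gives
\begin{equation}\label{pointwise}
|V(x)-(V)_{B_\rho(x)}|\lesssim E(B_\rho(x))+P_\rho(x),\qquad P_\rho(x):=\sum_{j=0}^\infty d\bigl(B_{\theta^j\rho}(x)\bigr).
\end{equation}
We fix $\alpha\in(0,1)$ with $\alpha\le n-s$ and $\theta^{-\alpha}\le2$. By H\"older's inequality,
\begin{equation}\label{weighted.holder}
d(B_\rho(x))^n\lesssim\int_{B_\rho(x)}|f|^n\Bigl(\frac{|y-x|}\rho\Bigr)^\alpha dy .
\end{equation}

\begin{lemma}\label{lem.excess}
Let $u\in W_0^{1,p}(\Omega)$ solve \eqref{equation}, let $x\in\Omega_0$, and set
\[
\cN(\rho):=\Bigl(\int_{\R^n}|f|^n\min\Bigl\{\frac{|y-x|}\rho,\frac\rho{|y-x|}\Bigr\}^\alpha dy\Bigr)^{\frac1n}.
\]
Then $\|V\|_{L^q(\Omega)}\lesssim\cN(1)$ and, for $0<\rho\le1$,
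\[
\Bigl(\fint_{B_\rho(x)}|V-(V)_{B_\rho(x)}|^m\,dy\Bigr)^{\frac1m}+d(B_\rho(x))\lesssim\cN(\rho).
\]
\end{lemma}

\begin{proof}
All balls without an explicit center are centered at $x$. We have $d(B_\rho)\lesssim\cN(\rho)$ for all $\rho>0$ by \eqref{weighted.holder}, and $\cN(\rho')\le(\rho'/\rho)^{\alpha/n}\cN(\rho)$ for $\rho'\ge\rho$. Let $F$ be the gradient of the Newtonian potential of $f$. Testing \eqref{equation} with $u$ gives
\[
\|V\|_{L^q(\Omega)}\le\|F\|_{L^q(\Omega)}\lesssim\|f\|_{L^s(\Omega)}\lesssim\cN(1).
\]
Iterating \eqref{decay} from $B_2$ and using $\theta^{-\alpha}\le2$, we find
\[
E(B_{2\theta^j})\lesssim\sum_{i=0}^j2^{i-j}\cN(\theta^i)\lesssim\cN(\theta^j).
\]
Hence $E(B_{2\rho})\lesssim\cN(\rho)$ for all $\rho\le1$.

By \eqref{pointwise}, $|V(y)-(V)_{B_{2\rho}}|\lesssim E(B_{2\rho})+P_\rho(y)$ for almost every $y\in B_\rho$. For $r\le\rho$, Young's convolution inequality applied to $|f|^s\mathbf 1_{B_{2\rho}}$ gives
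\[
\Bigl(\fint_{B_\rho}d(B_r(y))^m\,dy\Bigr)^{\frac1m}\lesssim\Bigl(\frac r\rho\Bigr)^{\frac nm-\frac n{s^*}}d(B_{2\rho}).
\]
The exponent is positive, so we can sum over $r=\theta^j\rho$, and the lemma follows.
\end{proof}

\subsection{Averages of the potential over small sets}

\begin{lemma}\label{lem.potential}
If $A\subset\R^n$ is measurable and $|A|=|B_{\rho'}|$ with $0<\rho'\le\rho$, then
\[
\fint_AP_\rho\,dx\lesssim\cC(\rho)\Bigl(1+\log\frac\rho{\rho'}\Bigr)^{\frac1{n'}}.
\]
\end{lemma}

\begin{proof}
Let $f^\#$ be the symmetric decreasing rearrangement of $|f|$, and let $d^\#(r)$ be the quantity $d(B_r(0))$ computed for $f^\#$. By \eqref{weighted.holder} applied to $f^\#$,
\[
d^\#(\rho')^n+\sum_{j\ge0}d^\#(\theta^j\rho)^n\lesssim\int_{B_\rho(0)}(f^\#)^n\,dy=\cC(\rho)^n .
\]
For $r=\theta^j\rho\ge\rho'$ we use $d(B_r(x))\le d^\#(r)$. There are at most $c(1+\log(\rho/\rho'))$ such terms, and we apply H\"older's inequality to their sum. For $r<\rho'$, Jensen's inequality and Fubini's theorem give
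\[
\fint_Ad(B_r(x))\,dx\le r\Bigl(\fint_{B_r(0)}\fint_A|f(x+y)|^s\,dx\,dy\Bigr)^{\frac1s}\le\frac r{\rho'}\,d^\#(\rho').
\]
These terms add up to at most $c\,\cC(\rho)$.
\end{proof}

\section{Second order linearization}\label{sec.linearization}

In this section all balls are centered at a fixed point, which we take as the origin.

\subsection{A corrected average of the flux}

Fix a nondecreasing $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$, and set
\[
\chi_t(y):=\chi(t+\log|y|),\qquad\psi_t:=\partial_t\chi_t,\qquad\varrho_t:=\psi_t\Big/\!\int\psi_t\,dy .
\]
The function $\psi_t\ge0$ is supported in $\{e^{-t-1}\le|y|\le e^{-t}\}$. By \eqref{k.identities},
\begin{equation}\label{partition}
\int_\R\psi_t(y)\,dt=1\quad\text{for }y\ne0,\qquad\int\psi_t|K_\xi|^{n'}dy=\int\psi_tK_\xi\varphi_\xi\,dy=k .
\end{equation}
In this paragraph we only assume that $V\in L^m(B_2;\R^n)$, that $-\dv V=f\in L^1(B_2)$, and that $|V|^{q-2}V$ is a gradient. For $t\ge0$ we define
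\begin{gather*}
V_t:=\int\varrho_tV\,dy,\qquad\lambda(t):=|V_t|,\qquad\xi(t):=\frac{V_t}{|V_t|},\qquad\ell(t):=\int\psi_tK_{\xi(t)}f\,dy,\\
\delta_t(y):=V(e^{-t}y)-V_t,\qquad\cE(t):=\Bigl(\fint_{B_1}|\delta_t|^m\,dy\Bigr)^{\frac1m},
\end{gather*}
with $\xi(t):=e_1$ if $V_t=0$.

The derivative of $\lambda$ differs from $\ell$ by terms of first order in $\delta_t$. To remove them, let $J_\xi:=L_\xi DK_\xi$. This field is homogeneous of degree $-n$ and divergence free away from the origin. For a smooth function $\phi$ vanishing near the origin we set
\begin{align*}
Y_\xi[\phi]&:=\phi J_\xi+(J_\xi\cdot D\phi)\,y-(y\cdot D\phi)J_\xi,\\
Z_\xi[\phi]&:=D(\phi K_\xi)-L_\xi^{-1}Y_\xi[\phi]=K_\xi D\phi-L_\xi^{-1}\bigl[(J_\xi\cdot D\phi)\,y-(y\cdot D\phi)J_\xi\bigr].
\end{align*}
The $i$-th component of $Y_\xi[\phi]$ equals $\sum_jD_j[\phi(y_iJ_{\xi,j}-y_jJ_{\xi,i})]$, so $Y_\xi[\phi]$ is divergence free. The field $Z_\xi[\chi_t]$ is supported in the same annulus as $\psi_t$, and
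\begin{equation}\label{Z.mean}
\int Z_\xi[\chi_t]\,dy=\xi .
\end{equation}
To see this, note first that $DK_\xi$ has mean zero on spheres, being the gradient of a function homogeneous of degree $1-n$. So the last term in $Z_\xi[\chi_t]$ has integral zero. Given $\mathbf c\in\R^n$, put $v(y):=L_\xi^{-1}\mathbf c\cdot y$. Integration by parts and \eqref{representation} give
\[
\int Z_\xi[\chi_t]\cdot\mathbf c\,dy=\int\bigl(K_\xi\,\mathbf c\cdot D\chi_t-v\,J_\xi\cdot D\chi_t\bigr)dy
=-\int K_\xi\dv\bigl(L_\xi D[(1-\chi_t)v]\bigr)dy=\xi\cdot\mathbf c .
\]
The \emph{corrected average} is
\[
\tilde\lambda(t):=\int Z_{\xi(t)}[\chi_t]\cdot V\,dy .
\]
It is a smooth function of $t$ on $\{\lambda>0\}$.

\begin{lemma}\label{lem.identity}
On $\{\lambda>0\}$ we have
\begin{equation}\label{rough}
|\tilde\lambda-\lambda|+|\partial_tV_t|+|\ell|\lesssim\cE,\qquad|\tilde\lambda'-\ell|\lesssim\frac{\cE^2}\lambda,
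\end{equation}
and the bound for $\partial_tV_t$ holds for all $t\geq0$. Moreover, there are quadratic forms $\cQ_\xi$ on $L^2(B_1;\R^n)$, bounded uniformly in $\xi$ and independent of $V$, such that
\begin{equation}\label{refined}
\Bigl|\tilde\lambda'-\ell-\frac{\cQ_{\xi(t)}(\delta_t)}\lambda\Bigr|\lesssim\frac{\cE^3}{\lambda^2}\qquad\text{if }\cE\le\lambda .
\end{equation}
For $\delta_\xi^*:=W_\xi-\int\varrho_0W_\xi\,dy$ they satisfy
\begin{equation}\label{Q.value}
\cQ_\xi(\delta^*_\xi)=kb .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate in \eqref{rough} follows from \eqref{Z.mean} and the identities
\[
\partial_tV_t=\int\partial_t\varrho_t\,(V-V_t)\,dy,\qquad\ell=\int D(\psi_tK_\xi)\cdot(V-V_t)\,dy .
\]
We now differentiate $\tilde\lambda$. We have $\xi'=\lambda^{-1}(I-\xi\otimes\xi)\partial_tV_t$. By \eqref{Z.mean}, the integral of $\partial_\xi Z_\xi[\chi_t]\xi'$ equals $\xi'$, which is orthogonal to $V_t$. The field $Y_\xi[\psi_t]$ has compact support and is divergence free, so it is orthogonal to all gradients, and in particular to constants. Therefore
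\begin{equation}\label{derivative}
\tilde\lambda'-\ell=-\int Y_\xi[\psi_0]\cdot L_\xi^{-1}\delta_t\,dy+\int\bigl(\partial_\xi Z_\xi[\chi_0]\xi'\bigr)\cdot\delta_t\,dy .
\end{equation}
Since $\partial_tV_t$ is a fixed bounded linear function of $\delta_t$, the last term is $\lambda^{-1}$ times a bounded quadratic form in $\delta_t$. If $\cE>\lambda$, the first term is $O(\cE)=O(\cE^2/\lambda)$, and \eqref{rough} follows.

Suppose that $\cE\le\lambda$. The differential of $y\mapsto|y|^{q-2}y$ at $\xi$ is $L_\xi^{-1}$. Let $Q_\xi$ be the quadratic term of its Taylor expansion there. Then
\begin{equation}\label{def.N}
\lambda^{2-q}\bigl(|V|^{q-2}V\bigr)(e^{-t}\,\cdot\,)=\lambda\xi+L_\xi^{-1}\delta_t+N_t,
\end{equation}
where
\begin{equation}\label{N.bounds}
|N_t|\lesssim\frac{|\delta_t|^2}\lambda\Bigl(1+\frac{|\delta_t|}\lambda\Bigr)^q,\qquad
\Bigl|N_t-\frac{Q_\xi(\delta_t)}\lambda\Bigr|\lesssim\frac{|\delta_t|^3}{\lambda^2}\Bigl(1+\frac{|\delta_t|}\lambda\Bigr)^q .
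\end{equation}
The left-hand side of \eqref{def.N} is a gradient. Hence the first term on the right of \eqref{derivative} equals $\int Y_\xi[\psi_0]\cdot N_t\,dy$. This proves \eqref{rough} and \eqref{refined}, with $\cQ_\xi(\delta)$ the sum of $\int Y_\xi[\psi_0]\cdot Q_\xi(\delta)\,dy$ and the quadratic form found above.

The whole construction commutes with rotations, so $\mathfrak q:=\cQ_\xi(\delta_\xi^*)$ does not depend on $\xi$. We identify it by applying \eqref{refined} to the function $u_\infty$ of Lemma~\ref{lem.model}. For large $t$, symmetry gives $\xi(t)=e_1$. By \eqref{model.expansion} and \eqref{W.properties}, we have $\lambda=kt+O(1)$ and $\delta_t=\delta^*_{e_1}+O(1/t)$ uniformly in $B_1$. Since $\tau=t+O(1)$ on the support of $\psi_t$, \eqref{k.identities} and \eqref{model.expansion} give
\[
\ell=k\av{zg}+\frac{k(p-2)}{\kappa t}\av{zG}+O(t^{-2})=k-\frac bt+O(t^{-2}).
\]
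Thus $\tilde\lambda'=k+(\mathfrak q/k-b)/t+O(t^{-2})$. On the other hand $\tilde\lambda=kt+O(1)$ by \eqref{rough}. This forces $\mathfrak q=kb$.
\end{proof}

\subsection{The deficit}

From now on $u\in W^{1,p}_0(\Omega)$ solves \eqref{equation}, the origin belongs to $\Omega_0$, and $T>0$ is fixed. The proof of Lemma~\ref{lem.excess} shows that $V\in L^m_{\rm loc}(\Omega;\R^n)$, so Lemma~\ref{lem.identity} applies. For $t\in\R$ let
\[
a(t):=\int\psi_t|f|^n\,dy,\qquad S(t):=\frac{a(t)}n+\frac k{n'},\qquad\text{so that}\quad\int_\R a\,dt=\|f\|_{L^n}^n .
\]
Young's inequality and \eqref{partition} give $|\ell|\le S$. We define
\[
\cD(t):=\begin{cases}S(t)-\ell(t)&\text{if }t\in[0,T],\\ 1+a(t)&\text{otherwise},\end{cases}\qquad\qquad
\fD(t):=\cD(t)+\int_\R e^{-\alpha|t-t'|}\cD(t')\,dt' .
\]
Since $n\ge2$, for $x,y\in\R$ we have $|x-y|^n\lesssim|x|^n/n+|y|^n/n'-|y|^{n-2}yx$. Hence
\begin{equation}\label{deficit.controls}
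\int\psi_t|f-\varphi_{\xi(t)}|^n\,dy\lesssim\cD(t),\qquad|\ell(t)-k|\lesssim\cD(t)^{\frac1n}\qquad\text{for }t\in[0,T].
\end{equation}
In particular $a\lesssim1+\cD$ on $\R$. By \eqref{partition}, $\cN(e^{-t})^n\approx\int_\R e^{-\alpha|t-t'|}a(t')\,dt'$. Lemma~\ref{lem.excess} thus gives
\begin{equation}\label{excess.deficit}
\cE(t)^n+d(B_{e^{-t}})^n\lesssim\cN(e^{-t})^n\lesssim1+\int_\R e^{-\alpha|t-t'|}\cD(t')\,dt'\le1+\fD(t)\qquad\text{for }t\ge0 .
\end{equation}

The next lemma says that a small deficit determines the oscillation of the flux.

\begin{lemma}[Rigidity of the profile]\label{lem.rigidity}
There exist $\nu=\nu(n,p)\in(0,1/(2n)]$ and $\lambda_0\ge1$, independent of $f$ and $T$, with the following property. If $t\in[0,T]$, $\lambda:=\lambda(t)\ge\lambda_0$ and $\fD(t)\le\lambda^{-1/2}$, then
\[
\|\delta_t-\delta^*_{\xi(t)}\|_{L^2(B_1)}\lesssim\lambda^{-\nu}.
\]
\end{lemma}

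\begin{proof}
Set $\xi:=\xi(t)$, $\Lambda:=\lambda^{1/(8n^2)}$ and $I:=[t-\log\Lambda-1,t+\log\Lambda]$. We have $I\subset[0,T]$. Indeed, otherwise $\fD(t)\gtrsim\Lambda^{-1}$, because $\cD\ge1$ outside $[0,T]$, and this is impossible if $\lambda_0$ is large. By the definition of $\fD$ and by \eqref{excess.deficit},
\[
\int_I\cD\,dt'\lesssim\Lambda\lambda^{-1/2},\qquad\cE(t')+d(B_{e^{-t'}})\lesssim1\quad\text{for }t'\in I .
\]
It follows from \eqref{rough} that $|V_{t'}-V_t|\lesssim\log\Lambda$ on $I$. Consequently
\begin{equation}\label{large.ball}
|\xi(t')-\xi|\lesssim\frac{\log\Lambda}\lambda\quad\text{for }t'\in I,\qquad\Bigl(\fint_{B_\Lambda}|\delta_t|^m\,dy\Bigr)^{\frac1m}\lesssim\log\Lambda .
\end{equation}

We first compare the rescaled datum $\tilde f(y):=e^{-t}f(e^{-t}y)$ with $\varphi_\xi$. We have $|\varphi_\xi-\varphi_{\xi(t')}|^n\lesssim|\xi-\xi(t')|^{n'}|y|^{-n}$. Integrating \eqref{deficit.controls} over $I$ and using \eqref{partition}, we get
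\[
\int_{B_\Lambda\setminus B_{1/\Lambda}}|\tilde f-\varphi_\xi|^n\,dy\lesssim\Lambda\lambda^{-1/2}+\log\Lambda\Bigl(\frac{\log\Lambda}\lambda\Bigr)^{n'}\lesssim\lambda^{-1/4}.
\]
On $B_{1/\Lambda}$ we use the bound $d(B_{e^{-t}/\Lambda})\lesssim1$ and $|\varphi_\xi|\lesssim1/|y|$. Together with \eqref{N.bounds} and \eqref{large.ball}, this gives
\begin{equation}\label{small.data}
\epsilon:=\|\tilde f-\varphi_\xi\|_{L^s(B_\Lambda)}+\|N_t\|_{L^2(B_\Lambda)}\lesssim\Lambda^n\lambda^{-\frac1{4n}}+\Lambda^{1-\frac ns}+\frac{\Lambda^{\frac n2}(\log\Lambda)^2}\lambda .
\end{equation}
Each term on the right is bounded by a negative power of $\lambda$.

By \eqref{def.N} and \eqref{W.properties}, there is $v\in W^{1,2}(B_\Lambda)$ with $Dv=L_\xi^{-1}(\delta_t-W_\xi)+N_t$, and
\[
-\dv(L_\xi Dv)=\tilde f-\varphi_\xi-\dv(L_\xi N_t)\qquad\text{in }B_\Lambda .
\]
Let $v_1$ and $v_2$ be the potentials in $\R^n$, for the operator on the left, of $(\tilde f-\varphi_\xi)\mathbf 1_{B_\Lambda}$ and $-\dv(L_\xi N_t\mathbf 1_{B_\Lambda})$. Then $\|Dv_1\|_{L^{s^*}(\R^n)}+\|Dv_2\|_{L^2(\R^n)}\lesssim\epsilon$. As $s^*>2$, the quadratic means of $Dv_1$ and $Dv_2$ over both $B_1$ and $B_\Lambda$ are $O(\epsilon)$. The function $v_3:=v-v_1-v_2$ solves the homogeneous equation in $B_\Lambda$. Interior estimates, \eqref{large.ball} and \eqref{W.properties} give
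\[
\sup_{B_1}|Dv_3-Dv_3(0)|\lesssim\frac1\Lambda\Bigl(\fint_{B_\Lambda}|Dv_3|^2\,dy\Bigr)^{\frac12}\lesssim\frac{\log\Lambda}\Lambda .
\]
Thus $\delta_t-W_\xi$ is within $O(\epsilon+\Lambda^{-1}\log\Lambda)$ of a constant in $L^2(B_1)$. Since $\int\varrho_0(\delta_t-\delta^*_\xi)\,dy=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem.ode}
If $t\in[0,T]$ and $\lambda=\lambda(t)\ge\lambda_0$, then
\[
\Bigl|\Bigl(1-\frac b\lambda\Bigr)\tilde\lambda'-\ell\Bigr|\lesssim\lambda^{-1-\nu}+\lambda^{-1/2}\fD(t).
\]
\end{lemma}

\begin{proof}
Suppose that $\fD(t)>\lambda^{-1/2}$. By \eqref{rough} and \eqref{excess.deficit}, the left-hand side is at most
\[
c\,\frac{\cE+\cE^2}\lambda\lesssim\frac{1+\fD(t)}\lambda\lesssim\lambda^{-1/2}\fD(t).
\]
In the opposite case $\cE\lesssim1$, and we may assume that $\cE\le\lambda$ by enlarging $\lambda_0$. Then \eqref{refined}, \eqref{Q.value} and Lemma~\ref{lem.rigidity} give $\tilde\lambda'=\ell+kb/\lambda+O(\lambda^{-1-\nu})$. Moreover $\ell=k+O(\lambda^{-\nu})$ by \eqref{deficit.controls}. Hence $b\tilde\lambda'/\lambda=kb/\lambda+O(\lambda^{-1-\nu})$, and the terms of order $1/\lambda$ cancel.
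\end{proof}

\subsection{The growth estimate}

\begin{proposition}[Sharp growth with remainder]\label{prop.growth}
For every center in $\Omega_0$ and every $T>0$,
\begin{equation}\label{growth}
\lambda(T)-b\log\bigl(1+\lambda(T)\bigr)+\frac1c\Bigl[\cE(T)^n+\cC(e^{-T})^n\Bigr]\le\frac1n\|f\|_{L^n}^n+\frac{kT}{n'}+c .
\end{equation}
\end{proposition}

\begin{proof}
Let $M\ge\lambda_0+|b|$ be a large number. Until $M$ is fixed, the constants do not depend on it. We set
\[
\eta(r):=\min\Bigl\{1,\Bigl(\frac Mr\Bigr)^{1+\nu}\Bigr\},\qquad H(r):=\int_0^r\bigl(1-\eta(r')\bigr)\Bigl(1-\frac b{r'}\Bigr)dr',
\]
and
\[
\cH(t):=H(\lambda)+H'(\lambda)(\tilde\lambda-\lambda).
\]
The function $\cH$ is locally Lipschitz and vanishes on $\{\lambda\le M\}$. On $\{\lambda>M\}$ we have
\[
\cH'=H'(\lambda)\tilde\lambda'+H''(\lambda)\lambda'(\tilde\lambda-\lambda),\qquad|H''(\lambda)|+\lambda^{-1-\nu}\lesssim\frac{\eta(\lambda)}M .
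\]
Also $|\lambda'(\tilde\lambda-\lambda)|\lesssim\cE^2\lesssim1+\fD$. Lemma~\ref{lem.ode} therefore yields
\[
\cH'\le\bigl(1-\eta(\lambda)\bigr)\ell+\frac{c\,\eta(\lambda)}M+\frac{c\,\fD}{\sqrt M}\qquad\text{almost everywhere in }[0,T].
\]
On $\{\lambda\le M\}$ this inequality is trivial, since $\eta(\lambda)=1$ there. From $|\ell|\le S$ we get $\cD\le2S$, and so
\[
-\ell=\cD-S\le\frac34\cD-\frac S2\le\frac34\cD-\frac k{2n'} .
\]
If $M$ is large, the last term absorbs $c/M$, and we obtain
\begin{equation}\label{bellman}
\cH'\le S-\frac\cD4+\frac{c\,\fD}{\sqrt M}.
\end{equation}

Let $\mathbf D:=\int_0^T\cD\,dt+\int_{\R\setminus[0,T]}a\,dt$ be the total deficit. By Fubini's theorem $\int_0^T\fD\,dt\lesssim1+\mathbf D$. We integrate \eqref{bellman}, and fix $M$ so large that the last term can be absorbed. This gives
\[
\cH(T)-\cH(0)\le\frac1n\|f\|_{L^n}^n+\frac{kT}{n'}-\frac{\mathbf D}c+c .
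\]
Since $\eta$ is integrable, $H(r)=r-b\log(1+r)+O(1)$. By Lemma~\ref{lem.excess} and \eqref{excess.deficit},
\[
\lambda(0)^n+\cE(0)^n+\cE(T)^n\lesssim1+\mathbf D .
\]
Hence $|\cH(0)|+|\cH(T)-H(\lambda(T))|\lesssim(1+\mathbf D)^{1/n}$, and Young's inequality gives
\[
\lambda(T)-b\log\bigl(1+\lambda(T)\bigr)+\frac{\mathbf D}c\le\frac1n\|f\|_{L^n}^n+\frac{kT}{n'}+c .
\]
It remains to show that $\cC(e^{-T})^n\lesssim1+\mathbf D$. Let $|A|\le|B_{e^{-T}}|$. For $t\le T$ we have $|y|\ge e^{-T-1}$ on the support of $\psi_t$. Thus \eqref{partition} and \eqref{deficit.controls} give
\[
\int_A|f|^n\,dy=\int_\R\int_A\psi_t|f|^n\,dy\,dt\lesssim\mathbf D+\int_0^T\!\!\int_A\psi_t|y|^{-n}\,dy\,dt\lesssim\mathbf D+e^{nT}|A|\lesssim\mathbf D+1.\qedhere
\]
\end{proof}

By \eqref{model.energy}, the model solutions give equality in \eqref{growth} up to a bounded error.

\section{Proofs of the main results}\label{sec.proofs}

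Let $\|f\|_{L^n}\le1$. For $T\ge1$ set
\[
\mu_T:=(kT)^{\frac1n},\qquad\Theta(T):=kT+b\log T,\qquad C_T:=\mu_T\,\cC(e^{-T}).
\]
The function $\mu_T^{1/\kappa}u$ has flux $\mu_TV$ and datum $\mu_Tf$. For this function the right-hand side of \eqref{growth} is at most $kT+c$. We claim that, for every center in $\Omega_0$,
\begin{equation}\label{normalized}
\mu_T\lambda(T)+\frac1c\Bigl[\bigl(\mu_T\cE(T)\bigr)^n+C_T^n\Bigr]\le\Theta(T)+c .
\end{equation}
If $\mu_T\lambda(T)\ge kT/2$, then \eqref{growth} first gives $\mu_T\lambda(T)\approx T$. The logarithm in \eqref{growth} is then $\log T+O(1)$, and \eqref{normalized} follows. If $\mu_T\lambda(T)<kT/2$, it is enough to note that the bracket is $O(T)$ by Lemma~\ref{lem.excess}, and to take $c$ large.

We also record that, by \eqref{kb},
\begin{equation}\label{power}
\beta_{n,p}\Bigl(\frac{\Theta(T)+O(1)}{\mu_T}\Bigr)^{n'}=nT\Bigl(1+\frac{b\log T+O(1)}{kT}\Bigr)^{n'}=nT+\frac{\sigma_{n,p}}{\kappa n'}\log T+O(1).
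\end{equation}

\subsection{Proof of Theorem~\ref{main.thm}}

For the finiteness of \eqref{main.sup} it is enough to consider $\beta=\beta_{n,p}$ and $\sigma=\sigma_{n,p}$. Let $T_0$ be large, depending only on $n,p,\Omega,\Omega_0$. For $T\ge T_0$ let $v(T)$ be the value at $|B_{e^{-T}}|$ of the decreasing rearrangement of $|V|$ on $\Omega_0$, and set
\[
\cG(T):=\Theta(T)-\mu_Tv(T).
\]

\subsubsection{A two-scale estimate}

By \eqref{pointwise}, for almost every $x\in\Omega_0$ we have $|V(x)|\le\lambda(T)+c\,\cE(T)+cP_{e^{-T}}(x)$, where $\lambda$ and $\cE$ are computed with center $x$. By \eqref{normalized} and Young's inequality,
\[
\mu_T|V(x)|\le\Theta(T)+c-\frac{C_T^n}c+c\,\mu_TP_{e^{-T}}(x).
\]
Let $T'\ge T\ge T_0$. We average this inequality over a subset of $\{x\in\Omega_0:|V(x)|\ge v(T')\}$ of measure $|B_{e^{-T'}}|$. Lemma~\ref{lem.potential} gives
\begin{equation}\label{two.scales}
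\mu_Tv(T')\le\Theta(T)+c-\frac{C_T^n}c+c\,C_T(1+T'-T)^{\frac1{n'}} .
\end{equation}
Taking $T'=T$ and using Young's inequality again, we find a constant $c_0$ such that
\begin{equation}\label{G.lower}
0\le C_T^n\lesssim\cG(T)+c_0 .
\end{equation}

\subsubsection{The sublevel sets of $\cG$}

As in the Adams--Garsia lemma, the point is to prove that
\begin{equation}\label{sublevel}
\bigl|\{T\ge T_0:\cG(T)\le\varsigma\}\bigr|\lesssim\varsigma\qquad\text{for every }\varsigma\ge1 .
\end{equation}
Let $T$ and $T'=T+l$, with $l\geq0$, belong to this set. Then $\mu_Tv(T')\ge(T/T')^{1/n}\Theta(T')-\varsigma$. We have
\[
\Bigl(\frac T{T'}\Bigr)^{\frac1n}T'-T\approx l^{\frac1{n'}}\min\{l,T\}^{\frac1n},\qquad
\Bigl|\Bigl(\frac T{T'}\Bigr)^{\frac1n}\log T'-\log T\Bigr|\le\frac{\log T}T\min\{l,T\}+c .
\]
If $T_0$ is large, the first quantity absorbs the second up to a constant. Since $C_T^n\lesssim\varsigma$ by \eqref{G.lower}, estimate \eqref{two.scales} becomes
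\[
l^{\frac1{n'}}\min\{l,T\}^{\frac1n}\lesssim\varsigma+\varsigma^{\frac1n}l^{\frac1{n'}} .
\]
Distinguishing the cases $l\le\varsigma$ and $l>\varsigma$, we conclude that $\min\{l,T\}\le c\,\varsigma$. So the part of the set in \eqref{sublevel} that lies beyond $c\,\varsigma$ has diameter at most $c\,\varsigma$, and \eqref{sublevel} follows.

\subsubsection{Conclusion}

For $0\le y\le x$ we have $(x-y)^{n'}\le x^{n'}-yx^{n'-1}$. We apply this with $x=(\Theta(T)+c_0)/\mu_T$ and $y=(\cG(T)+c_0)/\mu_T$, so that $x-y=v(T)$. By \eqref{power},
\[
\beta_{n,p}v(T)^{n'}-nT\le\frac{\sigma_{n,p}}{\kappa n'}\log T-\frac{\cG(T)}c+c .
\]
If $\cG(T)\le kT/2$, then $v(T)\approx T^{1/n'}$. Otherwise $v(T)\lesssim T$, and any fixed power of $T$ is absorbed by $e^{-\cG(T)/(2c)}$. In both cases, after enlarging $c$,
\[
\frac{\exp\bigl(\beta_{n,p}v(T)^{n'}\bigr)}{(1+v(T))^{\sigma_{n,p}/\kappa}}\,e^{-nT}\lesssim e^{-\cG(T)/c}.
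\]
We have $1+|Du|\approx(1+|V|)^{1/\kappa}$ and $v(T_0)\lesssim1$. Equimeasurability, \eqref{G.lower} and \eqref{sublevel} now give
\[
\int_{\Omega_0}\frac{\exp\bigl(\beta_{n,p}|V|^{n'}\bigr)}{(1+|Du|)^{\sigma_{n,p}}}\,dx\lesssim1+\int_{T_0}^\infty e^{-\cG(T)/c}\,dT\lesssim1+\sum_{j=1}^\infty je^{-j/c}\lesssim1 .
\]

\subsubsection{Optimality}

Take the functions $u_T$ of Lemma~\ref{lem.model}, supported in a ball contained in $\Omega_0$, and divide them by $\|f^T\|_{L^n}^{1/\kappa}$. The resulting functions belong to $W^{1,p}_0(\Omega)$ and have data of norm one. By \eqref{model.energy}, on $\{R<e^{-T}\}$ they are affine and their flux satisfies
\begin{equation}\label{lower}
\beta_{n,p}|V|^{n'}=nT\Bigl(1-\frac{nb\log T+O(1)}{kT}\Bigr)^{-\frac1{n-1}}=nT+\frac{\sigma_{n,p}}{\kappa n'}\log T+O(1).
\end{equation}
This set has measure $\sqrt\kappa\,\omega_ne^{-nT}$, and on it $|Du|\approx T^{1/(\kappa n')}$. For $\beta=\beta_{n,p}$ the integral in \eqref{main.sup} is thus bounded below by a positive multiple of $T^{(\sigma_{n,p}-\sigma)/(\kappa n')}$, which is unbounded if $\sigma<\sigma_{n,p}$. For $\beta>\beta_{n,p}$ the integral grows at least exponentially in $T$, for every $\sigma$. The last assertion of the theorem follows from Lemma~\ref{lem.sign}.\qed

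\subsection{Proof of Corollary~\ref{cor.adams}}

By scaling we may take $r=1$. The inequality is then Theorem~\ref{main.thm} with $\Omega=B_2$ and $\Omega_0=B_1$. It is optimal because the functions used in \eqref{lower} have compact support.\qed

\subsection{Proof of Theorem~\ref{main.thm.2}}

The lower bound follows from \eqref{lower}, with $T=\log(1/r)-c$ chosen so that the closed ball of radius $r$ about the origin is contained in $\{R<e^{-T}\}$.

For the upper bound, let $x\in\Omega_0$ and $|y-x|=r=e^{-T}$. Write $\lambda=\lambda(T)$ and $\cE=\cE(T)$, computed with center $x$, and put $\mathbf p:=|V_T|^{q-2}V_T$. We have
\[
|Du-\mathbf p|\lesssim\bigl(\lambda+|V-V_T|\bigr)^{q-2}|V-V_T|\lesssim(\lambda+\cE)^{q-2}\cE\Bigl(1+\frac{|V-V_T|}{\cE}\Bigr)^q ,
\]
where we may assume $\cE>0$, since otherwise $u$ is affine in $B_r(x)$. As $m\ge2nq$, Morrey's inequality in $W^{1,2n}(B_r(x))$ gives
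\[
\frac{|u(y)-u(x)|}r\le\lambda^{q-1}+c\,(\lambda+\cE)^{q-2}\cE\le(\lambda+c'\cE)^{q-1}
\]
for a larger constant $c'$. By \eqref{normalized} and Young's inequality, $\mu_T(\lambda+c'\cE)\le\Theta(T)+c$. Since $q-1=1/\kappa$, the upper bound follows from \eqref{power}.\qed

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams, \emph{A sharp inequality of J.~Moser for higher order derivatives}, Ann. of Math. (2) \textbf{128} (1988), 385--398.

\bibitem{AC} A.~Alberico and A.~Cianchi, \emph{Borderline sharp estimates for solutions to Neumann problems}, Ann. Acad. Sci. Fenn. Math. \textbf{32} (2007), 27--53.

\bibitem{AKM} B.~Avelin, T.~Kuusi and G.~Mingione, \emph{Nonlinear Calder\'on--Zygmund theory in the limiting case}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 663--714.

\bibitem{BCDKS} D.~Breit, A.~Cianchi, L.~Diening, T.~Kuusi and S.~Schwarzacher, \emph{Pointwise Calder\'on--Zygmund gradient estimates for the $p$-Laplace system}, J. Math. Pures Appl. \textbf{114} (2018), 146--190; arXiv:1510.02612.

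\bibitem{CM} A.~Cianchi and V.~Maz'ya, \emph{Gradient regularity via rearrangements for $p$-Laplacian type elliptic boundary value problems}, J. Eur. Math. Soc. \textbf{16} (2014), 571--595.

\bibitem{DM} F.~Duzaar and G.~Mingione, \emph{Gradient estimates via linear and nonlinear potentials}, J. Funct. Anal. \textbf{259} (2010), 2961--2998.

\bibitem{FM} L.~Fontana and C.~Morpurgo, \emph{Adams inequalities on measure spaces}, Adv. Math. \textbf{226} (2011), 5066--5119; arXiv:0906.5103.

\bibitem{IMN} S.~Ibrahim, N.~Masmoudi and K.~Nakanishi, \emph{Trudinger--Moser inequality on the whole plane with the exact growth condition}, J. Eur. Math. Soc. \textbf{17} (2015), 819--835.

\bibitem{KM} T.~Kuusi and G.~Mingione, \emph{Linear potentials in nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 215--246.

\bibitem{MM} V.~Maz'ya and R.~McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations \textbf{250} (2011), 1137--1168.

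\bibitem{Moser} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Talenti} G.~Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. (4) \textbf{120} (1979), 159--184.

\bibitem{Trudinger} N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\end{thebibliography}

\end{document}
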